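\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Str}{{\rm Str}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\Qd}{Q^{\dagger}}
\newcommand{\grav}{{\rm grav}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf THE ANOMALY OF HETEROTIC THRESHOLD CORRECTIONS}\\
{\bf AT ALL LEVELS AND AT SINGULAR POINTS OF MODULI SPACE}\\[1cm]
{\bf ABSTRACT}
\end{center}
We extend the formula of Antoniadis, Gava and Narain for the non-harmonicity of one-loop heterotic couplings from the massless states to the Ramond ground states of every level, and from generic moduli to the subspaces where their number jumps. In any $N=1$ vacuum, the curvature of the level $n\geq1$ ground states, including integer sources on these subspaces, is the $n$-th coefficient of the $j$-function times the K\"ahler form, up to $\partial\bar\partial$ of a generalized threshold correction. For $(2,2)$ models, assuming the standard throat description of a conifold point $t=0$, we find that the individual $E_8$, $E_6$ and gravitational thresholds diverge as $\frac16$, $-\frac56$ and $\frac12$ times $\ln|t|^2$, and that each conifold corrects the $j$-function by a series built from Hurwitz class numbers. The results are checked on the $Z_3$ orbifold and on the quintic.

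\vspace{5mm}
\newpage

\section{Introduction}

Threshold corrections to gauge and gravitational couplings \cite{K,DKL} depend on the whole string spectrum, which is known only for special vacua. Exact statements about their moduli dependence that do not require this spectrum are therefore valuable.

The basic statement of this kind is due to Antoniadis, Gava and Narain \cite{AGN}. They showed that in any $(0,2)$ vacuum the mixed second derivative of a difference of two couplings is a sum of sphere four-point functions of massless states. They left open the subspaces with extra massless states, and the reduction of a term due to gauge singlets in the gravitational coupling. Later work related the group independent part to the one-loop K\"ahler metric \cite{AGNT} and matched the result to effective supergravity, including the logarithms produced by light fields \cite{KL}. In $(2,2)$ models the difference of the $E_6$ and $E_8$ couplings was identified with the genus one topological amplitude \cite{BCOV}, whose conifold singularity is universal \cite{V}. Individual couplings in interacting theories are still approached state by state \cite{DKK}.

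Much more is known when the moduli enter through a lattice sum. One can then integrate against modular forms with poles of any order, and the result has logarithmic singularities on special divisors \cite{HM,B}, whose classes are the coefficients of a modular form \cite{B,KM}. Modularity in cohomology is also known for index bundles of families of sigma models \cite{AW} and of axiomatically defined field theories \cite{BE}.

Here we derive, for a general internal superconformal theory, a local equation of the type known for lattices. It involves the Ramond ground states of every level and holds across the subspaces where they jump; the formula of \cite{AGN} is its lowest case. The mechanism is the double transgression of Bismut, Gillet and Soul\'e \cite{BGS}, familiar in $(2,2)$ theories from \cite{CV,BCOV}, combined with Borcherds' choice of kernels \cite{B}. We then apply it to the singlet term, and compute the conifold singularity of each physical coupling separately. Sections 2--5 use conformal perturbation theory at the usual level of rigor. Section 6 needs one further assumption, which is stated there.

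We consider a smooth family of unitary internal theories with $(c,\bar c)=(22,9)$, discrete spectrum and exactly $N=1$ space-time supersymmetry. Our bosonic side is holomorphic, opposite to \cite{AGN}, and $L_0$ includes the two transverse space-time oscillators. In the Ramond sector let $F\in{\bf Z}+\frac12$ be the $U(1)$ charge and $Q$ the supercharge that raises it by one. We set
\beq
H=\{Q,\Qd\}=\bar L_0-\tfrac38\geq0,\qquad N=L_0-1-H\in{\bf Z},
\eeq
and call $N$ the level. The ground states ($H=0$) of level $n$ form a finite dimensional space $V_n$, with $n\geq-1$. The massless fermions lie in $V_0$. The other $V_n$ are not level matched, but they do propagate on the torus.

A mixed second derivative is determined by its restrictions to holomorphic curves, so one modulus $t$ suffices. It corresponds to a chiral primary $\Psi$ of weights $(1,\frac12)$. On the cylinder, with $w=s-i\sigma$, $\sigma\sim\sigma+2\pi$ and $d^2w=ds\,d\sigma$,
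\beq
\{Q,\Psi\}=\{\Qd,\bar\Psi\}=0,\quad \Phi=\{\Qd,\Psi\},\quad
\bar\Phi=\{Q,\bar\Psi\},\quad [H,{\cal O}]=\partial_{\bar w}{\cal O}.
\label{alg}
\eeq
To first order the action and the supercharge vary by
\beq
\delta S=\frac1\pi\int d^2w\,(\delta t\,\Phi+\delta\bar t\,\bar\Phi),\qquad
\delta Q=\delta t\,A,\qquad A=\frac1{2\pi}\oint d\sigma\,\Psi .
\label{var}
\eeq
We use two standard facts about $(0,2)$ perturbations \cite{BMP}. First, the only non-trivial supersymmetric deformations of dimension at most two are those of the form (\ref{var}). Second, the $D$-terms vanish along an exactly marginal direction, which means that no $(1,0)$ current appears in
\beq
\Psi(w)\bar\Psi(0)=\frac{g}{w^2\bar w}+\frac{\bar J_\Psi(0)}{w^2}+\dots
\label{ope}
\eeq
Here $g=\partial_t\partial_{\bar t}K$ is the moduli metric and $\bar J_\Psi$ is a $(0,1)$ current. Its zero mode $F_\Psi$ equals $gF/3$ unless there are extra such currents, as in orbifolds.

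\section{Threshold corrections and modular kernels}

Let $q=e^{2\pi i\tau}$, $\beta=4\pi\tau_2$, $\Str={\rm Tr}(-1)^{F+3/2}$ and
\beq
\langle X\rangle=\Str\,\rho X,\qquad \rho=q^{L_0-1}\bar q^{H}=q^Ne^{-\beta H}.
\eeq
For each simple factor of the gauge group common to the whole family, let $k_a$ be its level and $P_a$ a Cartan charge. We normalize $P_a$ so that ${\rm tr}P_a^2$ is $3$, $12$ and $30$ in the $27$ of $E_6$ and the adjoints of $E_6$ and $E_8$. The gauge currents have regular operator products with $\Psi$ and $\bar\Psi$. For an insertion $W$ depending on $\tau$ and on the charges, define
\beq
\Delta_W=\lim_{\Lambda\to\infty}\Bigl[\int_{\Gamma_\Lambda}
\frac{d^2\tau}{\tau_2}\,\langle FW\rangle-b_W\ln\Lambda\Bigr],
\label{Delta}
\eeq
where $\Gamma_\Lambda$ is the fundamental domain cut at $\tau_2=\Lambda$, and $b_W$ removes the logarithm due to the ground states. Up to additive constants, the physical thresholds $\Delta_a$ and $\Delta_\grav$ are obtained from \cite{AGN,KL}
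\beq
\widehat W_a=P_a^2-\frac{k_a}{8\pi\tau_2},\qquad
\widehat W_\grav=-\frac{E_2}{12}+\frac1{4\pi\tau_2}.
\label{phys}
\eeq

We call $W=\sum_n W_nq^n$ a {\it kernel} if it is holomorphic with at most a pole at $q=0$, the $W_n$ are polynomials in the charges, and its insertion raises the modular weight of torus correlators of $\Psi$ and $\bar\Psi$ by two. The differences studied in \cite{AGN} come from
\beq
\frac2{k_a}\widehat W_a+\widehat W_\grav=\frac2{k_a}P_a^2-\frac{E_2}{12},
\label{old}
\eeq
which has no pole. Multiplying it by any polynomial in
\beq
j(\tau)=\sum_{n\geq-1}c(n)q^n=q^{-1}+744+196884\,q+\dots
\eeq
gives another kernel. There are also kernels with no charges at all. For $m\geq1$ let $j_m=q^{-m}+O(q)$ be the polynomial in $j$ with this expansion, and put
\beq
f_m=-\frac1m\,q\frac{dj_m}{dq}=q^{-m}-c(m)\,q+O(q^2).
\label{fm}
\eeq
The coefficient of $q$ follows because $f_m j$ is the derivative of a polynomial in $j$ and so has no constant term. We write $\Delta_{(m)}$ for the corresponding integral. Like the physical thresholds, it is a single valued function on moduli space determined by the spectrum.

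\section{The anomaly equation}

We first differentiate the integrand of (\ref{Delta}) at fixed $\tau$. Let $X(w,w')$ be the time ordered product of $\Psi(w)$ and $\bar\Psi(w')$. At separated points (\ref{alg}) gives
\beq
\Phi(w)\bar\Phi(w')-\partial_{\bar w'}X=-\{\Qd,[Q,X]\}.
\label{ward}
\eeq
The term of order $\delta t\,\delta\bar t$ in perturbation theory is the double integral of $\Phi\bar\Phi/\pi^2$, which we restrict to $|w-w'|>\epsilon$. The total derivative in (\ref{ward}) leaves an integral over the circle $|w-w'|=\epsilon$, which by the operator product expansion is a sum of local scalar operators. We subtract this as a counterterm. The regulated insertion is then exact under both $Q$ and $\Qd$, so supersymmetry is preserved. By the first fact quoted in section 1, any further finite supersymmetric counterterm is a shift of the moduli of order $\delta t\,\delta\bar t$. Such a shift is absent in holomorphic coordinates, which are those in which the $\bar t$-dependence is $Q$-exact.

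Now insert (\ref{ward}) in the trace together with $FW$. For odd $Y$, cyclicity and $[F,\Qd]=-\Qd$ give $\langle FW\{\Qd,Y\}\rangle=-\langle W\Qd Y\rangle$. Taking $Y=[Q,X]$ and using cyclicity once more,
\beq
\langle FW\,\Phi(w)\bar\Phi(w')\rangle=\langle WHX\rangle
+\partial_{\bar w'}\langle FWX\rangle .
\label{ward2}
\eeq
The periods of the torus are $2\pi i$ and $\ell=-2\pi i\tau$, and its area is $\pi\beta$. We keep $w$ fixed inside the strip $0<{\rm Re}\,w'<{\rm Re}\,\ell$ and integrate over $w'$. The circle contribution of the last term is cancelled by the counterterm. The two edges of the strip do not cancel each other: since $\bar\Psi(w'+\ell)=\rho^{-1}\bar\Psi(w')\rho$ and $\bar\Psi$ lowers $F$ by one,
\beq
\langle FWX(w,w'+\ell)\rangle=\langle (F-1)WX(w,w')\rangle .
\eeq
We therefore obtain
\beq
\partial_t\partial_{\bar t}\langle FW\rangle=\beta\lim_{\epsilon\to0}
\Bigl[\frac1\pi\int d^2w'\,\langle WHX\rangle
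-\frac1{2\pi}\oint_{\rm edge}d\sigma'\,\langle WX\rangle\Bigr].
\label{edge}
\eeq
Compare this with the integrated two-point function
\beq
G_W=\lim_{\epsilon\to0}\frac1\pi\int_{|w-w'|>\epsilon}d^2w'\,\langle WX\rangle .
\label{G}
\eeq
The limit exists. Indeed, an operator of dimension $D$ and spin $p$ enters (\ref{ope}) with a factor $|w|^{D-3}e^{i(p-1)\arg w}$. Only $p=1$ survives the angular integration, and then $D>1$ because $(1,0)$ currents are absent. Acting on (\ref{G}), $-\partial/\partial\bar\ell$ brings down $H$ and moves the upper edge of the strip, which produces exactly the two terms of (\ref{edge}). Hence
\beq
\partial_t\partial_{\bar t}\langle FW\rangle=2i\tau_2\,\partial_{\bar\tau}G_W .
\label{trans}
\eeq
For the kernels (\ref{old}) this is the total derivative found in \cite{AGN}.

Round discs are preserved by modular transformations, so $G_W$ transforms covariantly. The integral of $X$ has weight $(1,0)$, the transverse oscillators have weight $(-1,0)$, and $W$ adds $(2,0)$. There is no extra phase, because $N$ is an integer and a character of $SL(2,{\bf Z})$ is fixed by its value on $\tau\to\tau+1$. Thus $G_Wd\tau$ is invariant, and Stokes' theorem leaves only the top of $\Gamma_\Lambda$:
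\beq
-\partial_t\partial_{\bar t}\Delta_W=\lim_{\tau_2\to\infty}
\int_{-1/2}^{1/2}d\tau_1\,G_W .
\label{stokes}
\eeq
The $\tau_1$-integral pairs $W_{-n}$ with the states of level $n$, so the levels that occur are bounded above by the order of the pole of $W$. States of level $n<-1$ have $H\geq-1-n$. For the rest of this section we work at a generic point, where the dimensions of the finitely many relevant $V_n$ are locally constant. There is then a locally uniform gap above $H=0$, which justifies exchanging the derivatives with the limit in (\ref{stokes}).

To evaluate the limit, we excise the band $|s-s'|<\epsilon$ instead of the disc. The difference is an integral over the part of the band outside the disc. There the operators of even spin in (\ref{ope}) cancel under $w\to-w$, and those of odd spin with $D>1$ are integrable and drop out as $\epsilon\to0$. Only $\bar J_\Psi$ remains, with coefficient
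\beq
\frac1\pi\int_{|s|<\epsilon<|w|}\frac{d^2w}{w^2}
=-\frac1\pi\int_0^{2\pi}d\vartheta\,\cos2\vartheta\,\ln|\cos\vartheta|=-1 .
\eeq
Outside the band the $\sigma$-integral turns $\Psi$ into $A$, so that with $u=2(s-s')$
\beq
G_W=\lim_{\epsilon\to0}\int_{2\epsilon}^{\beta-2\epsilon}du\;
\Str\bigl[Wq^Ne^{-(\beta-u)H}Ae^{-uH}A^\dagger\bigr]-\langle WF_\Psi\rangle .
\label{strip}
\eeq
Let $\Pi$ project on $V_n$. At a generic point $\Pi A\Pi=0$, since otherwise (\ref{var}) would lift some ground states. Terms of (\ref{strip}) with excited states in both channels vanish exponentially as $\beta\to\infty$. The terms with a ground state in exactly one channel come from the two ends of the $u$-interval, and have opposite signs by cyclicity of the supertrace. The result is
\beq
-\partial_t\partial_{\bar t}\Delta_W=\sum_{n\geq-1}\Str_{V_n}(W_{-n}\cR),\qquad
\cR=\Pi\Bigl[A\frac1HA^\dagger-A^\dagger\frac1HA-F_\Psi\Bigr]\Pi ,
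\label{gen}
\eeq
where $1/H$ stands for $e^{-2\epsilon H}/H$ on the excited states, with $\epsilon\to0$ after the subtraction.

Reversing the last steps shows that $\cR$ is the integral (\ref{G}) on the infinite cylinder between two ground states. It is thus a tree level four-point function. It also has a geometric meaning. From (\ref{var}) one has $\Pi\,\partial_tH=\Pi A\Qd$, $\partial_{\bar t}H\,\Pi=QA^\dagger\Pi$ and $\Qd QA^\dagger\Pi=HA^\dagger\Pi$, and similarly for the opposite ordering. The first two terms of $\cR$ are therefore
\beq
\Pi\bigl[\partial_tH\,H^{-2}\,\partial_{\bar t}H
-\partial_{\bar t}H\,H^{-2}\,\partial_tH\bigr]\Pi ,
\eeq
which is the Berry curvature of $V_n$ \cite{Berry}. The last term shifts it by an $R$-charge.

The two lowest values of $I_n=\Str_{V_n}\cR$ are easily identified. The space $V_{-1}$ consists of the two spectral flows of the vacuum, with $F=\pm\frac32$. In the state $F=-\frac32$ the two-point function of $\Psi(w)$ and $\bar\Psi(0)$ is
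\beq
g\,\frac{e^{-w}}{(1-e^{-w})^2}\,\frac{e^{-\bar w}}{1-e^{-\bar w}} .
\eeq
Its $\sigma$-average is odd in $s$, so the Berry term vanishes, while its expansion at $w=0$ gives $F_\Psi=-g/2$. The conjugate state contributes equally to the supertrace. At level zero, the four-point functions of the matter fermions were evaluated in \cite{AGN}. Altogether
\beq
I_{-1}=g,\qquad I_0=(n_V+2-n_S)\,g+2\,\partial_t\partial_{\bar t}\ln\det Z ,
\label{low}
\eeq
where $n_V$ counts vector multiplets, and $Z$ is the metric of the $n_S$ chiral multiplets other than the dilaton. With the kernels (\ref{old}), equation (\ref{gen}) then reproduces the gauge and gravitational formulae of \cite{AGN}.

\section{Special subspaces and sum rules}

Now let $t=0$ be an arbitrary point of the family, possibly with extra ground states. Fix a level and a set of gauge charges. For small $t$, the eigenstates of $H$ with $F=k$ whose eigenvalues vanish at $t=0$ span a smooth hermitian bundle $E^k$ of finite rank. It carries the connection obtained by projection. The supercharge commutes with the projector, and by (\ref{var}) it does not vary with $\bar t$. (It is defined only up to the rotations generated by $(0,1)$ currents, which we absorb in the connection.) The maps $Q_k:E^k\to E^{k+1}$ therefore obey $\nabla_{\bar t}Q_k=0$.

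On a complex curve every connection defines a holomorphic structure, so the $Q_k$ are holomorphic. Let $r_k$ be the generic rank of $Q_k$. The exterior power $\wedge^{r_k}Q_k$ is $t^{d_k}$ times a non-vanishing holomorphic section, for some integer $d_k\geq0$. In particular the jumping points of a given level are isolated on the curve. The squared norm of $\wedge^{r_k}Q_k$ is the product of the non-zero eigenvalues of $Q_k^\dagger Q_k$, so that
\beq
{\det}'\,Q_k^\dagger Q_k=|t|^{2d_k}\mu_k ,
\label{det}
\eeq
with $\mu_k$ smooth and positive.

Each of these eigenvalues $\lambda$ belongs to a pair of states of charges $k$ and $k+1$, on which $\Str F=(-1)^{k+1/2}$. In (\ref{Delta}) this sign multiplies
\beq
W_{-n}\int_1^\infty\frac{d\tau_2}{\tau_2}\,e^{-4\pi\tau_2\lambda}
=W_{-n}\,\bigl(-\ln\lambda+\hbox{entire function of }\lambda\bigr).
\eeq
The sum of an entire function over the eigenvalues of a smooth matrix is smooth. So are the contributions of the heavier states and of the region $\tau_2<1$. Using (\ref{det}) we find
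\beq
\Delta_W=-\sum_n\nu_n[W_{-n}]\,\ln|t|^2+\hbox{smooth},\qquad
\nu_n[p]=\sum_{{\rm charges},\,k}(-1)^{k+\frac12}\,p\,d_k ,
\label{log}
\eeq
for $p$ a polynomial in the charges. At level zero a chiral multiplet with mass proportional to $t$ has $\nu=1$, and a vector multiplet becoming massive by the Higgs mechanism has $\nu=-2$, as in field theory \cite{KL}.

This also accounts for the discontinuity noticed in \cite{AGN}. Suppose that $t=0$ is a subspace $S$ along which the $d_k$ and the numbers of ground states are constant. The threshold computed on $S$ omits the light pairs, so
\beq
\lim_{t\to0}\Bigl(\Delta_W+\sum_n\nu_n[W_{-n}]\ln|t|^2\Bigr)
=\Delta_W\big|_S-\sum(-1)^{k+\frac12}\,W_{-n}\ln\mu_k+{\rm const},
\eeq
where the last sum runs over levels, charges and $k$. The jump in the non-harmonicity along $S$ is $\partial\bar\partial$ of this logarithm of the leading mass determinants.

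We can now combine (\ref{gen}) and (\ref{log}). Write $dd^c=\frac1\pi d^2t\,\partial_t\partial_{\bar t}$, so that $dd^c\ln|t|^2$ is the unit point mass at $t=0$, and let $\omega=dd^cK$. Define
\beq
\cI_n[p]=\frac1\pi\,\Str_{V_n}(p\,\cR)\,d^2t+\sum_x\nu_n[p](x)\,\delta_x,
\qquad \cI_n=\cI_n[1],
\eeq
where $x$ runs over the jumping points. Then for every kernel, on the whole curve and in the sense of distributions,
\beq
-dd^c\Delta_W=\sum_{n\geq-1}\cI_n[W_{-n}] .
\label{main}
\eeq

Since the supersymmetry is $N=1$ throughout, $V_{-1}$ does not jump and $\cI_{-1}=\omega$. The kernels (\ref{fm}) therefore give
\beq
\cI_m=c(m)\,\omega-dd^c\Delta_{(m)},\qquad m\geq1 .
\label{jlaw}
\eeq
The coefficient of $\omega$ is the same in all vacua: it depends neither on the gauge group nor on the massless matter. If the gauge group contains an $E_8$ of level one, the only massless states charged under it are its gauginos, and the kernel (\ref{old}) adds the case $m=0$:
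\beq
\cI_0=744\,\omega+12\,dd^c(\Delta_\grav+2\Delta_{E_8}).
\label{744}
\eeq
On a compact curve $C$ of non-singular vacua the last terms integrate to zero. The fluxes $\cF_n=\int_C\cI_n$ are then fixed by the area $d=\int_C\omega$:
\beq
\sum_{n\geq-1}\cF_n\,q^n=d\,\bigl(j(\tau)-744\bigr)+\cF_0 ,
\label{sum}
\eeq
with $\cF_0=744\,d$ in the presence of an $E_8$ of level one.

\section{$(2,2)$ models and the $Z_3$ orbifold}

Consider a $(2,2)$ family with generic gauge group $E_6\times E_8$ and Euler number $\chi=2(h_{1,1}-h_{1,2})$. The K\"ahler potential is $K_1+K_2$, where the two terms refer to the $(1,1)$ and $(1,2)$ moduli, and $\omega=\omega_1+\omega_2$. Split the level zero term as
\beq
\cI_0=328\,\omega+27\,\cI_{27}+\cI_{\rm mod}+\cI_S .
\eeq
The first term comes from the $326$ gauginos and the two transverse oscillators. In $\cI_{27}$ each family and antifamily is counted once, and $\cI_{\rm mod}$ is due to the moduli. The remainder $\cI_S$ is the singlet term of \cite{AGN}, together with the sources at points with extra neutral multiplets.

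The metrics of the $27$'s and $\overline{27}$'s are those of the corresponding moduli multiplied by $e^{\pm(K_2-K_1)/3}$ \cite{DKL2}. This fact and (\ref{main}) for the kernel $P_{E_6}^2-P_{E_8}^2$ give
\beq
\cI_{\rm mod}=\cI_{27}+\frac\chi3(\omega_1-\omega_2),\qquad
3\,\cI_{27}=18\,\omega-dd^c(\Delta_{E_6}-\Delta_{E_8}).
\eeq
Substituting in (\ref{744}),
\begin{align}
\cI_S={}&\Bigl(248-\frac\chi3\Bigr)\omega_1+\Bigl(248+\frac\chi3\Bigr)\omega_2
\nonumber\\
&+dd^c\Bigl[12(\Delta_\grav+2\Delta_{E_8})
+\frac{28}3(\Delta_{E_6}-\Delta_{E_8})\Bigr].
\label{singlet}
\end{align}
At generic points this is a rearrangement of the formulae of \cite{AGN}. What is gained is that it holds across the special subspaces and can be integrated. The total singlet flux is then known without any information on the singlet metric, or even on the number of singlets.

To test (\ref{jlaw}), take the $Z_3$ orbifold with standard embedding, and let $t$ be the K\"ahler modulus of the first plane. No sector with a $t$-dependent spectrum contributes to $\langle FW\rangle$ \cite{DKL}. All the $\Delta_W$ are constant, and the prediction is $\sum I_nq^n=g\,j(\tau)$ at each generic point.

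Here $\Psi=\sqrt g\,\partial Y\bar\psi$ is a product of free fields. Suppose they have modes in ${\bf Z}+\alpha$ with $0<\alpha<1$. The first term of $\cR$ is $g\sum(1+n_r)e^{-2\epsilon r}$ over $r=\alpha,\alpha+1,\dots$, where the $n_r$ are occupation numbers of $Y$. The second is the same sum with $\bar n_r$, over $r=1-\alpha,2-\alpha,\dots$. Their difference tends to $g(1-2\alpha+n-\bar n)$, where $n=\sum n_r$ and $\bar n=\sum\bar n_r$, while $F_\Psi=g(\frac12-\alpha)$. The untwisted states of zero momentum are treated in the same way, and
\beq
\cR_{\rm tw}=g\bigl(\tfrac12-\alpha+n-\bar n\bigr),\qquad
\cR_{\rm untw}=g\,(n-\bar n-F_1),
\eeq
with $F_1=\pm\frac12$ the charge of the fermion zero mode of the first plane.

Let $a(\tau)=1+6\sum_{k\geq1}\bigl(\frac k3\bigr)q^k/(1-q^k)$ be the $SU(3)$ theta function. All sectors contain a factor $E_4/\eta^{18}$. In the untwisted sector, the term of the projector without twist vanishes because of the fermion zero modes of the other planes. With the twist $\zeta=e^{\pm2\pi i/3}$ inserted, the zero modes and the average of $\cR$ give $\pm(1-\zeta)^3\,i\sqrt3\,ag/6=\frac32ag$. This multiplies $\eta^3(\tau)/\eta^3(3\tau)$ from the six bosons and $a(\tau)\eta^9(\tau)/\eta^3(3\tau)$ from the gauge lattice. In the sector $\alpha=\frac13$ the corresponding three factors are $ga(\tau/3)/6$, $\eta^3(\tau)/\eta^3(\tau/3)$ and $3a(\tau/3)\eta^9(\tau)/\eta^3(\tau/3)$. There are $27$ fixed points, the conjugate sector doubles the result, and the projection keeps the integer levels. In terms of
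\beq
\frac{a^2(\tau)}{\eta^6(\tau)\eta^6(3\tau)}=\sum_n\xi_nq^n
=q^{-1}+18+135\,q+656\,q^2+2727\,q^3+\dots
\eeq
the total is
\beq
\frac1g\sum_nI_nq^n=E_4\sum_n(\xi_n+27\xi_{3n})q^n
=q^{-1}+744+196884\,q+\dots,
\eeq
as predicted.

\section{Conifold points}

Curves in the moduli space of a Calabi-Yau threefold usually meet conifold points, where the spectrum becomes continuous and section 4 does not apply. Let the threefold acquire one node at $t=0$, with local equation $\sum z_i^2=t$. For small $t$ the $(2,2)$ theory develops a long throat, described by $N=2$ Liouville theory with $c=9$ \cite{GV}. {\it We assume that the continuum of this throat gives the whole term of order $\ln|t|$ in (\ref{Delta}).} In particular, no further state should have an eigenvalue of $H$ that vanishes as a power of $|t|$. We do not derive this assumption, but we test it twice below.

The throat contains a linear dilaton field $\varphi$, a boson $Y$ at the self-dual radius, and their fermionic partners; its continuous spectrum is given in \cite{M}. In units $\alpha'=2$ the superpotential is $t\,e^{-(\varphi+iY)/\sqrt2}$, so the throat has length $L\simeq-\ln|t|^2/\sqrt2$. The momentum of $\varphi$ contributes
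\beq
L\int\frac{dp}{2\pi}\,e^{-2\pi\tau_2p^2}=-\frac{\ln|t|^2}{4\pi\sqrt{\tau_2}} .
\eeq
On the supersymmetric side the oscillators cancel. The $Y$-momentum $m\in{\bf Z}$ carries a doublet with $F=m\pm\frac12$ and $\Str F=(-1)^m$. This gives $\bar\theta_0$ or $-\bar\theta_1$, where $\theta_r=\sum_{m\equiv r\,(2)}q^{m^2/4}$.

On the bosonic side the throat fermions join the ten gauge fermions to form $SO(12)$, and $Y$ gives $SU(2)$, both at level one. The GSO projection assembles them into the two characters of $E_7\supset SO(12)\times SU(2)$. Let $\Theta_1$ and $\Theta_{56}$ be the corresponding lattice sums. Integrality of $N$ fixes how they pair with the $\bar\theta_r$, and
\beq
\langle FW\rangle\simeq-\frac{\ln|t|^2}{4\pi\sqrt{\tau_2}}\sum_{r=0,1}(Wh_r)\,\bar\theta_r,
\qquad h_0=\frac{E_4\Theta_{56}}{\eta^{18}},\quad h_1=-\frac{E_4\Theta_1}{\eta^{18}},
\eeq
where the charges in $W$ act inside the lattice sums. Thus $\Delta_W\simeq C_W\ln|t|^2$ with
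\beq
C_W=-\frac1{4\pi}\lim_{\Lambda\to\infty}\int_{\Gamma_\Lambda}
\frac{d^2\tau}{\tau_2^{3/2}}\sum_r(Wh_r)\,\bar\theta_r .
\label{CW}
\eeq

For a kernel the integrand is again a total derivative. As usual for theories with a cylindrical end \cite{GJ}, its primitive involves a mock modular form. The one needed here is the generating function of the Hurwitz class numbers,
\beq
\cH_0=-\tfrac1{12}+\tfrac12q+q^2+\dots,\qquad
\cH_1=q^{3/4}\bigl(\tfrac13+q+q^2+\dots\bigr).
\eeq
Zagier's theorem \cite{Z} states that
\beq
\widehat\cH_r=\cH_r+\frac1{8\pi}\sum_{m\equiv r\,(2)}q^{-m^2/4}
\int_{\tau_2}^\infty\frac{dv}{v^{3/2}}\,e^{-\pi m^2v}
\eeq
transforms with weight $\frac32$ and the same matrices as $\bar\theta_r$. By construction $2i\partial_{\bar\tau}\widehat\cH_r=\bar\theta_r/(8\pi\tau_2^{3/2})$. We apply Stokes' theorem to (\ref{CW}) as in (\ref{stokes}). The non-holomorphic part of $\widehat\cH_r$ drops out as $\Lambda\to\infty$, leaving
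\beq
C_W=2\Bigl[\sum_r(Wh_r)\,\cH_r\Bigr]_{q^0}.
\label{CW2}
\eeq
With $\Theta_1=1+126q+756q^2+\dots$ and $\Theta_{56}=q^{3/4}(56+576q+1512q^2+\dots)$, the series without insertion is
\beq
M(\tau)=\frac{2E_4}{\eta^{18}}\bigl(\Theta_{56}\cH_0-\Theta_1\cH_1\bigr)
=-10-2706\,q-99520\,q^2+\dots
\label{M}
\eeq
At order $q^0$ no state carries $E_8$ charge, and the only $E_6$ charges are those of the $27+\overline{27}$ in the $56$. Hence
\beq
C_{E_6}-C_{E_8}=2\cdot6\cdot\bigl(-\tfrac1{12}\bigr)=-1,\qquad
C_\grav+2C_{E_8}=-\tfrac1{12}\cdot(-10)=\tfrac56 .
\label{two}
\eeq
The first of these is the known conifold singularity of the genus one amplitude \cite{BCOV,V}, which in our normalization reads $\frac16(\Delta_{E_6}-\Delta_{E_8})\simeq-\frac16\ln|t|^2$. No constant has been adjusted, so this is a first test of the assumption.

The insertions (\ref{phys}) are not kernels, but in the throat they obey one more relation. The Weyl groups of $E_7$ and $E_8$ act irreducibly, so on the two lattice sums $q\,d/dq$ acts as $7P_{E_6}^2$ and $8P_{E_8}^2$ respectively. On $\eta^{-18}$ it acts as $-\frac34E_2$. Therefore
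\beq
\tau_2^{-3/2}\bigl(7\widehat W_{E_6}+8\widehat W_{E_8}+9\widehat W_\grav\bigr)h_r
=\frac1{2\pi i}\,\partial_\tau\bigl(\tau_2^{-3/2}h_r\bigr).
\eeq
The form $\tau_2^{-3/2}\sum h_r\bar\theta_r\,d\bar\tau$ is modular invariant, and its integral over the top of $\Gamma_\Lambda$ is $O(\Lambda^{-3/2})$. It follows that
\beq
7C_{E_6}+8C_{E_8}+9C_\grav=0 .
\eeq
Together with (\ref{two}) this determines each coupling separately:
\beq
\Delta_{E_8}\simeq\tfrac16\ln|t|^2,\qquad
\Delta_{E_6}\simeq-\tfrac56\ln|t|^2,\qquad
\Delta_\grav\simeq\tfrac12\ln|t|^2 .
\label{conifold}
\eeq
The $E_8$ threshold diverges although no state charged under $E_8$ becomes light, because the density of massive states grows with $L$. In \cite{KL} the $E_8$ coupling was argued to be regular at the conifold. That coupling contains $\Delta_{E_8}+\Delta^{\rm univ}$, where the second term depends on the definition of the chiral dilaton. The two statements agree if $\Delta^{\rm univ}\simeq-\frac16\ln|t|^2$.

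Finally, let $C$ be a compact curve whose only singular vacua are $n_c$ such conifold points, and suppose that the fluxes converge there. The integral of $-dd^c\Delta_W$ over the complement of these points is $n_cC_W$. By (\ref{CW2}), $C_{f_m}$ is the $m$-th coefficient of $M$. Equations (\ref{jlaw}), (\ref{744}) and (\ref{two}) then give
\beq
\sum_{n\geq-1}\cF_n\,q^n=d\,j(\tau)+n_c\,M(\tau).
\label{mock}
\eeq
The bracket in (\ref{singlet}) behaves as $(10-\frac{28}3)\ln|t|^2$. For a curve of complex structures the singlet flux is therefore
\beq
\cF_S=\Bigl(248+\frac\chi3\Bigr)d-\frac23\,n_c .
\label{FS}
\eeq

\section{An example and conclusions}

Consider a generic pencil of quintics $p_0(x)+t\,p_1(x)=0$ at fixed large radius. Here $C={\bf P}^1$ and $\chi=-200$. The bundle of holomorphic three-forms is ${\cal O}(1)$, so $d=1$, and the discriminant has degree $n_c=5\cdot4^4=1280$. Equation (\ref{FS}) predicts
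\beq
\cF_S=248-\frac{200}3-\frac{2560}3=-672 .
\eeq
This can be compared with a direct count. The singlets are the deformations $\partial_ip\to\partial_ip+e_i$ of the tangent bundle, where the $e_i$ are quartics with $\sum x_ie_i=0$ \cite{W}. There are $5\cdot70-126=224$ of them. They scale like $p$, so they form the bundle ${\cal O}(1)^{224}$ over $C$. If their metric has no power singularity in this polynomial frame, each contributes $-2-1=-3$ to the integral of (\ref{low}). The total is again $-672$. This tests the gravitational coefficient in (\ref{two}), which is independent of the genus one amplitude.

In summary, the non-harmonicity found in \cite{AGN} is the first member of an infinite set of equations (\ref{main}), one for each kernel. Their right-hand sides are tree level four-point functions supplemented by integer sources, and they hold at every point where the spectrum is discrete. They imply the model independent relation (\ref{jlaw}) between the ground states of any level and the K\"ahler form. Under the throat assumption we also obtained the singularities (\ref{conifold}) of the three physical couplings of a $(2,2)$ model, and the corrected sum rule (\ref{mock}).

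Two questions remain. One is to derive the throat assumption from the compact theory. The other is to find the analogue of $M(\tau)$ for other degenerations, in particular the large radius limit, which would extend (\ref{mock}) to curves of K\"ahler moduli.

\end{document}
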